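\documentclass[reqno]{amsart}
\usepackage[left=2.8cm,right=2.8cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The sharp Erd\H{o}s--Tur\'an inequality on compact sets]{The sharp Erd\H{o}s--Tur\'an inequality on arbitrary\\ compact subsets of the line and the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inequality of Erd\H{o}s and Tur\'an on the zeros of polynomials holds on every compact subset of positive capacity of the line or the circle, with the constant $\sqrt2$ that Shu and Wang obtained for the full circle. No regularity of the set is assumed, and the constant is optimal for each regular set that contains an interval. This follows from a stronger inequality, which bounds the sum of the squared excesses of zeros over any family of disjoint intervals. We also extend Mignotte's form of the inequality to all such sets, with an absolute constant.
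\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma$ be either the real line $\R$ or the unit circle $\T$. Let $E\subseteq\Gamma$ be a compact set of logarithmic capacity $\capa(E)>0$, with equilibrium measure $\mu_E$. A basic principle of potential theory says that the zeros of a monic polynomial of nearly minimal size on $E$ are nearly distributed according to $\mu_E$; see \cite{BSS}. We determine the sharp quantitative form of this principle.

Consider
\[
P(z)=\prod_{j=1}^N(z-\alpha_j)=z^N+\dots+a_0 .
\]
If $\Gamma=\R$, put $\alpha_j^*=\operatorname{Re}\alpha_j$ and $c_P=1$. If $\Gamma=\T$, assume that $a_0\ne0$ and put $\alpha_j^*=\alpha_j/|\alpha_j|$ and $c_P=\sqrt{|a_0|}$. We use the two heights
\[
H_E(P)=\max_{z\in E}\frac{|P(z)|}{c_P\capa(E)^N}
\qquad\text{and}\qquad
h_E(P)=\int\log^+\!\left(\frac{|P|}{c_P\capa(E)^N}\right)\d\mu_E ,
\]
which satisfy $0\le h_E(P)\le\log H_E(P)$. For $B\subseteq\Gamma$, let $N(B;P)$ be the number of indices $j$ with $\alpha_j^*\in B$. By an \emph{interval} we mean any non-empty connected proper subset of $\Gamma$, possibly a single point. The \emph{discrepancy} of $P$ is
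\[
\mathcal D_E(P):=\sup_{I}\big|N(I;P)-N\mu_E(I)\big|,
\]
the supremum being taken over all intervals.

Erd\H{o}s and Tur\'an proved bounds of the form
\begin{equation}\label{ET}
\mathcal D_E(P)\le C\sqrt{N\log H_E(P)}
\end{equation}
for $E=[-1,1]$ in 1940 \cite{ET40} and for $E=\T$ in 1950 \cite{ET50}. On the circle, their constant $16$ was lowered by Ganelius \cite{G}, and Mignotte \cite{M} showed that $\log H_\T$ may be replaced by $h_\T$. Further improvements are due to Soundararajan \cite{S} and to Carneiro, Das, Florea, Kumchev, Malik, Milinovich, Turnage-Butterbaugh and Wang \cite{AIM}. Both problems on the circle are now settled. Shu and Wang \cite{SW} obtained \eqref{ET} with $C=\sqrt2$, which matches examples of Amoroso and Mignotte \cite{AM}. Carneiro and Milinovich \cite{CM} gave a simpler proof of this and found the sharp constant $1.7593\ldots$ for $h_\T$.

For other sets much less has been known. Estimates of the type \eqref{ET} were proved for finite systems of smooth curves and arcs, and for quasiconformal curves, with constants that depend on the geometry; see Blatt and Grothmann \cite{BG}, Andrievskii and Blatt \cite{AB}, and Totik \cite{T1,T2}. Pritsker \cite{P} treats general compact sets by energy methods. His bounds concern test functions of finite Dirichlet integral, and they involve the discrete energy of the zeros and the behaviour of the Green function near $E$.

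\subsection{Main results}
It turns out that the geometry of $E\subseteq\Gamma$ plays no role in \eqref{ET}.

\begin{theorem}\label{Thm1}
For every compact set $E\subseteq\Gamma$ of positive capacity and every $P$ as above,
\[
\mathcal D_E(P)\le\sqrt2\,\sqrt{N\log H_E(P)} .
\]
\end{theorem}

We derive this from an inequality for many intervals at once. Put $e(I)=1$ if $I$ is a half-line and $e(I)=2$ for every other interval, and write $t_+=\max\{t,0\}$.

\begin{theorem}\label{Thm2}
Let $E$ and $P$ be as in Theorem \ref{Thm1}, and let $I_1,\dots,I_k$ be disjoint intervals. Then
\begin{equation}\label{quad}
\sum_{j=1}^k\frac{\big(N(I_j;P)-N\mu_E(I_j)\big)_+^2}{e(I_j)}\le N\log H_E(P).
\end{equation}
Consequently, if $B=I_1\cup\dots\cup I_k$ and $m=e(I_1)+\dots+e(I_k)$, then
\begin{equation}\label{union}
\big|N(B;P)-N\mu_E(B)\big|\le\sqrt{m\,N\log H_E(P)} .
\end{equation}
\end{theorem}

Theorem \ref{Thm1} is the case $k=1$ of \eqref{union}. When the intervals are points, \eqref{quad} becomes
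\[
\sum_{x\in\Gamma}N(\{x\};P)^2\le 2N\log H_E(P).
\]
The effect of several prescribed or excess zeros on the norm has been studied on the circle and on smooth curves, with unspecified constants, in \cite{TV,T1,T2}. To our knowledge, the sharp form \eqref{quad} is new even for $E=\T$.

The constants above are optimal not only for the class of all sets, but also for individual sets.

\begin{theorem}\label{Thm3}
Suppose that $E$ is regular for the Dirichlet problem and has non-empty interior in $\Gamma$. Let $B$ consist of $k$ interior points of $E$, and let $C<1$. Then there is a polynomial $P$ with
\[
N(B;P)>C\sqrt{2k\,N\log H_E(P)} .
\]
For $E=[-2,2]$, the case $m=1$ of \eqref{union} is also sharp.
\end{theorem}

Our last result extends Mignotte's inequality.

\begin{theorem}\label{Thm4}
With the notation of Theorem \ref{Thm2},
\[
\big|N(B;P)-N\mu_E(B)\big|\le\frac{1+\sqrt5}{2}\sqrt{2m\,N\,h_E(P)}
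\qquad\text{and}\qquad
\sum_{x\in\Gamma}N(\{x\};P)^2\le\frac92\,N\,h_E(P).
\]
In particular, $\mathcal D_E(P)\le(1+\sqrt5)\sqrt{N\,h_E(P)}$.
\end{theorem}

We do not claim that the constants in Theorem \ref{Thm4} are optimal. For the full circle and a single interval, \cite{CM} gives a better one.

\smallskip

{\sc Remark.} Some restriction on $\Gamma$ is necessary. Let $E$ be the Jordan arc $[0,1]\cup\{e^{it}:0\le t\le2\pi-\delta\}$ and let $P(z)=z^N$. All the zeros lie at one point of $E$, and yet $\max_E|P|^{1/N}/\capa(E)\to1$ as $\delta\to0$.

\subsection{The method}
For short intervals of the circle, Carneiro and Milinovich \cite{CM} test the zeros against the semicircle $\sqrt{(r^2-x^2)_+}$, whose derivative is a rescaling of the odd magic function of \cite{AIM}. We insert a plateau into its harmonic extension and transplant the result to $E$ by the classical comb map (see \cite{EY}). Each gap of $E$ then produces an error term, which in general has no sign. The main point of the proof is that these terms all become favourable once we isolate the zeros that lie in a given interval. We do this by partial balayage, in the sense of Gustafsson and Sakai \cite{GS}, and the sign comes from a planar separation argument (Lemma \ref{Lem_mono}). The same operation gives the additivity in \eqref{quad}. Standard facts from potential theory can be found in \cite{R,ST}.

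\section{Reduction to a local problem}\label{Sec_red}

For a compactly supported measure $\nu$, write $L_\nu(z)=\int\log|z-t|\,\d\nu(t)$, so that $\frac1{2\pi}\Delta L_\nu=\nu$. From now on $\mu=\mu_E$. If $\nu$ is a probability measure, let
\[
\eps_E(\nu):=\max_E L_\nu-\log\capa(E).
\]

\subsection{Schur's observation}\label{Sec_Schur}
Let $Q(z)=\prod_j(z-\alpha_j^*)$. Then $|Q|\le|P|/c_P$ on $\Gamma$. This is obvious on $\R$. On $\T$ it follows, as Schur \cite{Schur} noted, from $|z-\alpha|^2=|\alpha|\,|z-\alpha^*|^2+(1-|\alpha|)^2$. Hence we may assume that all zeros lie on $\Gamma$. If $\nu$ is their normalized counting measure, then $\log H_E(P)=N\eps_E(\nu)$. Theorem \ref{Thm2} is therefore contained in the following statement.

\begin{theorem}\label{Thm5}
Let $\nu$ be a compactly supported probability measure on $\Gamma$. With the notation of Theorem \ref{Thm2},
\begin{equation}\label{quadm}
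\sum_{j=1}^k\frac{\big(\nu(I_j)-\mu(I_j)\big)_+^2}{e(I_j)}\le\eps_E(\nu)
\qquad\text{and}\qquad
|\nu(B)-\mu(B)|\le\sqrt{m\,\eps_E(\nu)} .
\end{equation}
\end{theorem}

The components of $\Gamma\setminus B$ are intervals whose values of $e$ add up to at most $m$. So the second inequality follows from the first, by the Cauchy--Schwarz inequality applied to $B$ and to $\Gamma\setminus B$. We concentrate on the first.

\subsection{Two approximations}\label{Sec_approx}
If $\nu_n\to\nu$ weakly and the supports are uniformly bounded, the principle of descent gives
\begin{equation}\label{descent}
\limsup_{n\to\infty}\eps_E(\nu_n)\le\eps_E(\nu).
\end{equation}
We can choose such $\nu_n$ with finite support and with $\nu_n(I_j)=\nu(I_j)$ for all $j$. Thus we may assume that \emph{$\nu$ has finite support}.

Next, let $E_n$ be the closed $1/n$-neighbourhood of $E$ in $\Gamma$. Then $\capa(E_n)\to\capa(E)$, $\max_{E_n}L_\nu\to\max_EL_\nu$, and $\mu_{E_n}\to\mu$ weakly. Since $\mu$ has no atoms, $\mu_{E_n}(I_j)\to\mu(I_j)$. Thus we may assume that \emph{$E$ is a finite union of non-degenerate closed intervals}, possibly all of $\T$.

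\subsection{A common setting}\label{Sec_setting}
Put $\eps=\eps_E(\nu)$ and
\[
G=L_\mu-\log\capa(E),\qquad X=\eps+L_\mu-L_\nu .
\]
The Green function $G$ is continuous and vanishes on $E$. The function $X$ is non-negative on $E$ and superharmonic on the rest of the Riemann sphere, so $X\ge0$ everywhere. By Fubini's theorem,
\begin{equation}\label{budget}
\int X\,\d\mu+\int G\,\d\nu=\eps .
\end{equation}

If $\Gamma=\R$, we keep these objects and speak of the \emph{compact case}. If $\Gamma=\T$, we lift $E$, $\mu$ and $\nu$ to a $1$-periodic set and $1$-periodic measures on $\R$. We replace $X(z)$ by $X(e^{2\pi iz})$ and $G(z)$ by
\[
G(e^{2\pi iz})+\pi\operatorname{Im}z=\int_0^1\log|2\sin\pi(z-t)|\,\d\mu(t)+\text{constant},
\]
keeping the same letters. We call this the \emph{periodic case}. Here \eqref{budget} holds with the integrals taken over one period.

In both cases, a \emph{gap} is a component of $\R\setminus E$. Write $z=x+iy$, and let $\delta(z)$ be the minimum of $1$ and the distance from $z$ to the endpoints of the gaps. The formulas above and Schwarz reflection give the following facts.
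\begin{itemize}
\item[(a)] $G(\bar z)=G(z)\le C(1+|z|)$, and $G$ is positive and harmonic off $E$. It is strictly concave on each gap. On an unbounded gap it increases away from $E$.
\item[(b)] Away from the endpoints of the gaps, $G$ is smooth in the closed upper half-plane, and $|\nabla G|\le C\delta^{-1/2}$. We have $\frac1{2\pi}\Delta G=\mu$ and $\d\mu=\pi^{-1}G_y(x+i0)\,\d x$.
\item[(c)] $X\ge0$ and $-\frac1{2\pi}\Delta X=\nu-\mu$. The integrals of $X\delta^{-1/2}$ over discs of radius $1$ are uniformly bounded.
\item[(d)] $G(x)-X(x)$ does not tend to $-\infty$ as $x\to-\infty$, nor as $x\to+\infty$.
\end{itemize}

\subsection{Isolating the zeros in an interval}
Let $\lambda$ be a non-zero measure with finite support such that $0\le\lambda\le\nu$. We say that a function $W\in L^1_{\rm loc}(\C)$ \emph{carries} $\lambda$ if
\[
W\ge0\quad\text{a.e.}\qquad\text{and}\qquad-\tfrac1{2\pi}\Delta W\ge\lambda-\mu\quad\text{as distributions}.
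\]
By (c), $X$ carries $\lambda$.

\begin{proposition}\label{Prop_bal}
Among the functions that carry $\lambda$ there is one, $V_\lambda$, that is smallest a.e. It can be chosen so that $V_\lambda+L_\lambda$ is continuous, and then $0\le V_\lambda(\bar z)=V_\lambda(z)\le X(z)$. Its zero set $Z$ is contained in $E$, and
\begin{equation}\label{eqV}
-\tfrac1{2\pi}\Delta V_\lambda=\lambda-\sigma,\qquad\text{where}\quad0\le\sigma\le\mu\quad\text{and}\quad\supp(\mu-\sigma)\subseteq Z .
\end{equation}
\end{proposition}

\begin{proposition}\label{Prop_key}
Suppose that $\lambda$ is supported in an interval $I\subset\R$, which is bounded in the periodic case. Then
\[
\frac{\big(\lambda(I)-\mu(I)\big)_+^2}{e(I)}\le\int_\R V_\lambda\,\d\mu+\int_\R G\,\d\lambda .
\]
\end{proposition}

These propositions are proved in Sections \ref{Sec_bal} and \ref{Sec_comb}.

\subsection{Conclusion}
Let us deduce Theorem \ref{Thm5}. If $W$ carries $\lambda+\lambda'$, then it carries $\lambda$, so $W-V_\lambda\ge0$. By \eqref{eqV},
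\[
-\tfrac1{2\pi}\Delta(W-V_\lambda)\ge\lambda'-\mu+\sigma\ge\lambda'-\mu .
\]
Thus $W-V_\lambda$ carries $\lambda'$. Starting from $X$ and iterating, we obtain
\begin{equation}\label{super}
V_{\lambda_1}+\dots+V_{\lambda_n}\le X\qquad\text{whenever}\qquad\lambda_1+\dots+\lambda_n\le\nu .
\end{equation}
By continuity this holds at every point.

Discard the intervals with $\nu(I_j)=0$. In the periodic case, lift each remaining $I_j$ to an interval of $\R$ that projects bijectively onto it. Let $\lambda_j$ be the restriction of $\nu$ to $I_j$. In the compact case, \eqref{super} gives $\sum_jV_{\lambda_j}\le X$. In the periodic case we apply \eqref{super} to the integer translates of the $\lambda_j$, and get $\sum_j\sum_{n\in\Z}V_{\lambda_j}(\,\cdot+n)\le X$. Integrate against $\mu$, over one period in the second case, and use \eqref{budget}. In both cases the result is
\[
\sum_j\left(\int_\R V_{\lambda_j}\,\d\mu+\int_\R G\,\d\lambda_j\right)\le\eps .
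\]
Proposition \ref{Prop_key} now yields \eqref{quadm}.

\section{Partial balayage}\label{Sec_bal}

\subsection{Proof of Proposition \ref{Prop_bal}}
The function $\Phi=G-L_\lambda$ is continuous, with values in $(-\infty,\infty]$. A function $W$ carries $\lambda$ exactly when $\Phi-W$ agrees a.e.\ with a subharmonic minorant of $\Phi$. Such minorants exist because $X$ carries $\lambda$. Let $T$ be the upper semicontinuous regularization of their supremum. It is the largest subharmonic minorant of $\Phi$, and so $V=V_\lambda:=\Phi-T$ is the smallest function that carries $\lambda$. By uniqueness, $V(\bar z)=V(z)$.

Since $V$ is lower semicontinuous, $Z=\{V=0\}$ is closed. Poisson modification in small discs shows that $T$ is harmonic off $Z$. On $\C\setminus E$, the function $V$ is non-negative and superharmonic. If it vanished at one point there, then by the minimum principle and symmetry it would vanish on all of $\C\setminus E$. This is impossible, since $V\to\infty$ at the atoms of $\lambda$. Hence $Z\subseteq E$.

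Let $\tau=\frac1{2\pi}\Delta T$, a positive measure supported in $Z$. A point $x\in Z$ is not an atom of $\lambda$. Writing $D_t$ for the closed disc of radius $t$ about $x$, Jensen's formula gives, for all small $r$,
\[
0\le\frac1{2\pi}\int_0^{2\pi}V(x+re^{i\vartheta})\,\d\vartheta=\int_0^r\frac{\mu(D_t)-\tau(D_t)}{t}\,\d t .
\]
So $\tau(D_t)\le\mu(D_t)$ for arbitrarily small $t$. The differentiation theorem for Radon measures then gives $\tau\le\mu$. This proves \eqref{eqV} with $\sigma=\mu-\tau$.

It also follows that $G=T+T'$ with $T'$ subharmonic. Two upper semicontinuous functions with a finite continuous sum are continuous. Hence $T$ and $V+L_\lambda=G-T$ are continuous, and $V\le X$ holds everywhere. \qed

\subsection{Monotonicity across the gaps}
The next lemma compares the two sides of a gap at equal values of the Green function.

\begin{lemma}\label{Lem_mono}
Let $(p,q)$ be a bounded gap with $q\le\alpha:=\min\supp\lambda$. If $p<x<x'<q$ and $G(x)=G(x')$, then $V_\lambda(x)\le V_\lambda(x')$. For a bounded gap to the right of $\supp\lambda$, the opposite inequality holds.
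\end{lemma}

\begin{proof}
By reflection it suffices to prove the first assertion. Write $V=V_\lambda$.

\smallskip

\emph{Case 1: $V(s)>0$ for some $s\in E$ with $s\le p$.} The function $S=G-V$ is subharmonic, and its Riesz measure $\lambda+\mu-\sigma$ is supported in $Z\cup\supp\lambda\subseteq\R$. Also $S\le G\le C(1+|z|)$. By Hadamard's representation \cite[Chapter 4]{HK}, $S$ is an affine function plus the integral, against this measure, of kernels that differ from $\log|z-t|$ by affine functions. Hence $S$ is concave on each real interval that misses $Z\cup\supp\lambda$. Note that $S=0$ on $Z$ and $S(s)<0$.

Let $(a,b)$ be the component of $(-\infty,\alpha)\setminus Z$ that contains $s$. We claim that $S$ is non-increasing on $[s,b)$. If $a$ is finite, this follows from concavity and $S(a)=0>S(s)$. If $a=-\infty$, a positive slope anywhere would force $S\to-\infty$ at $-\infty$, which is excluded by $S\ge G-X$ and (d). The claim shows that $b\notin Z$, so $b=\alpha$. Therefore $S(x)\ge S(x')$, as required.

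\smallskip

\emph{Case 2: $V=0$ on $E\cap(-\infty,p]$.} Suppose that $V(x)>V(x')$. Choose $c>0$ such that $u=V-cG$ satisfies $u(x)>0>u(x')$. Let $U^+$ be the component of the open set $\{u>0\}\subseteq\C$ that contains $x$, and let $U^-$ be the component of $\{u<0\}$ that contains $x'$. The function $u$ is harmonic off $E\cup\supp\lambda$ and non-negative on that set. So it is harmonic in $U^-$, and the minimum principle shows that $U^-$ is unbounded.

Suppose that $U^+$ contained a real point $x''>x'$. Since $u(\bar z)=u(z)$, we could join $x$ to $x''$ by a path in $\{u>0\}$ that lies in the closed upper half-plane. This path and its mirror image would form a closed curve in $\{u>0\}$ with winding number $\pm1$ about $x'$. Then $U^-$ would be bounded. Hence $U^+\cap\R\subseteq(-\infty,x')$.

Since $u=0$ on $E\cap(-\infty,x')$, the set $U^+$ misses $E\cup\supp\lambda$, and $u$ is harmonic there. The function equal to $u$ in $U^+$ and to $0$ elsewhere is therefore subharmonic in $\C$. It is at most $X$, so it is bounded, by (c) and the sub-mean value inequality. By Liouville's theorem it is constant. But it is positive at $x$ and zero at $x'$, a contradiction.
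\end{proof}

\section{The semicircle on a comb}\label{Sec_comb}

We now prove Proposition \ref{Prop_key}. Write $V=V_\lambda$, and fix $r>0$ and $\eta>0$.

\subsection{The model function}
For $w=t+is$ with $t>0$, let
\[
f(t,s)=\operatorname{Re}\big(\sqrt{w^2+r^2}-w\big),
\]
where the square root has positive real part. We have $f=O(|w|^{-1})$ and $\nabla f=O(|w|^{-2})$ at infinity, and $f$ is the Poisson integral of $\sqrt{(r^2-s^2)_+}$. Hence $f$ is even in $s$ and non-increasing for $s\ge0$, and
\begin{equation}\label{f1}
0\le f\le r,\qquad\int_0^\infty f(t,s)\,\d s=\frac{\pi r^2}4 .
\end{equation}
Since $w$ and $\sqrt{w^2+r^2}$ lie in the same closed quadrant,
\begin{equation}\label{f2}
f_t=\operatorname{Re}\frac{w}{\sqrt{w^2+r^2}}-1\ge-1 .
\end{equation}
Finally, $f(t,0)=\sqrt{t^2+r^2}-t$ is convex in $t$ and is at least $r-t$.

\subsection{Transplantation}
Choose a real function $\theta$ such that $\theta+iG$ is holomorphic in the upper half-plane. Thus $\theta_x=G_y$ and $\theta_y=-G_x$. By (b), $\theta$ extends continuously to $\R$, and
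\begin{equation}\label{theta}
\theta(x')-\theta(x)=\pi\mu([x,x'])\qquad(x<x').
\end{equation}
In particular, $\theta$ has a constant value $s_J$ on each gap $J$, and $K=\theta(\overline I)$ is a compact interval of length $\pi\mu(I)$. Define
\[
\Psi(t,s)=f\big(t+\eta,\dist(s,K)\big),\qquad\phi(z)=\phi(\bar z)=\Psi\big(G(z),\theta(z)\big)\quad(\operatorname{Im}z\ge0).
\]
Since $f_s(t,0)=0$, the function $\Psi$ has a Lipschitz gradient for $t\ge0$. It is harmonic for $s\notin K$, while for $s\in K$ it is a convex function of $t$ alone. Hence $\Delta\Psi\ge0$.

The function $\phi$ is continuous, and its distributional Laplacian is the measure
\begin{equation}\label{lap}
\Delta\phi=(\Delta\Psi)\,|\nabla G|^2\,\d A+2\phi_y(x+i0)\,\d x ,
\end{equation}
where $\d A$ denotes area and the first term is extended symmetrically to the lower half-plane. The endpoints of the gaps carry no mass, because $|\nabla\phi|\le C\delta^{-1/2}$. The first term in \eqref{lap} is non-negative. In the interior of $E$ we have $\theta_y=-G_x=0$, so \eqref{f2} and (b) give
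\begin{equation}\label{onE}
2\phi_y\,\d x=2\pi\Psi_t\,\d\mu\ge-2\pi\,\d\mu\qquad\text{on }E .
\end{equation}

\subsection{The gap terms}
On a gap $J$ we have $G_y=0$, and so $\phi_y=-\Psi_s(G,s_J)\,G_x$. We claim that
\begin{equation}\label{gap}
\int_JV\phi_y\,\d x\ge0 .
\end{equation}
If $s_J\in K$, then $\phi_y=0$. Suppose that $s_J<\min K$. Then $J$ lies to the left of $I$, and $\Psi_s(\,\cdot\,,s_J)\ge0$. If $J$ is unbounded, then $G_x<0$ on $J$ and $\phi_y\ge0$. If $J$ is bounded, then by (a) the function $G$ takes each value $t\in(0,\max_JG)$ at exactly two points $x_-(t)<x_+(t)$ of $J$. Changing variables, we get
\[
\int_JV\phi_y\,\d x=\int_0^{\max_JG}\Psi_s(t,s_J)\,\big[V(x_+(t))-V(x_-(t))\big]\,\d t ,
\]
which is non-negative by Lemma \ref{Lem_mono}. The case $s_J>\max K$ is symmetric.

We also note that $V\phi_y$ is integrable over $\R\setminus E$. Locally it has only logarithmic and inverse square root singularities. In the compact case, $V\le X$ is bounded near infinity and $\Psi_s(t,s_J)$ is integrable in $t$. In the periodic case, $\theta+iG=\pi z+O(1)$, so $|V\phi_y|\le C(1+x^2)^{-1}X|G_x|$, and $X|G_x|$ is periodic.

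\subsection{Conclusion}
Let $\chi_R(z)=\chi(z/R)$, where $0\le\chi\le1$ is smooth, equals $1$ for $|z|\le1$, and vanishes for $|z|\ge2$. By \eqref{eqV},
\begin{equation}\label{green}
2\pi\int\chi_R\,\phi\,\d(\sigma-\lambda)=\int\chi_RV\,\Delta\phi+\int V\,\big(2\nabla\chi_R\cdot\nabla\phi+\phi\,\Delta\chi_R\big)\,\d A .
\end{equation}
To justify this, mollify $V$ and pass to the limit. This is legitimate because $\chi_R\phi$ is continuous, and $V$ is continuous apart from finitely many logarithmic poles, which are integrable against $|\Delta(\chi_R\phi)|$.

As $|z|\to\infty$ we have $\phi+|z|\,|\nabla\phi|=o(1)\,\delta^{-1/2}$. In the compact case this follows from $G\to\infty$ and $|\nabla G|=O(1/|z|)$. In the periodic case it follows from $\theta+iG=\pi z+O(1)$ and (b). By (c), the last integral in \eqref{green} is therefore
\[
o(1)\,R^{-2}\int_{|z|\le2R}X\delta^{-1/2}\,\d A=o(1).
\]
Insert \eqref{lap} into \eqref{green}, discard its non-negative area term, and use \eqref{onE}. Then let $R\to\infty$, using dominated convergence and \eqref{gap} on the gaps. Since $\sigma\le\mu$ and $\phi\ge0$, we arrive at
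\begin{equation}\label{almost}
\int\phi\,\d\lambda\le\int\phi\,\d\mu+\int V\,\d\mu .
\end{equation}

On $I$ we have $\phi=f(G+\eta,0)\ge r-\eta-G$. Moreover, by \eqref{theta} and \eqref{f1},
\[
\int\phi\,\d\mu=\frac1\pi\int_{\theta(\R)}f\big(\eta,\dist(s,K)\big)\,\d s\le r\mu(I)+\frac{e(I)\,r^2}4 .
\]
Here we used that $\theta(\R)\setminus K$ lies on one side of $K$ when $I$ is a half-line. Letting $\eta\to0$ in \eqref{almost}, we obtain
\[
r\big(\lambda(I)-\mu(I)\big)-\frac{e(I)\,r^2}4\le\int V\,\d\mu+\int G\,\d\lambda .
\]
If $\lambda(I)\le\mu(I)$ there is nothing to prove. Otherwise, take $r=2(\lambda(I)-\mu(I))/e(I)$. This proves Proposition \ref{Prop_key}, and with it Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm5}. \qed

\section{The average height}

We return to the original set $E\subseteq\Gamma$ and prove Theorem \ref{Thm4}. Let $\nu$ be the normalized counting measure of the zeros, which lie on $\Gamma$ by \S\ref{Sec_Schur}, and put
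\[
g=\big(L_\nu-\log\capa(E)\big)_+,\qquad h=\int g\,\d\mu=\frac{h_E(P)}N .
\]
Since $g$ is continuous, $h_{E_n}(P)\to h_E(P)$ for the sets $E_n$ of \S\ref{Sec_approx}. So we may again assume that $E$ is a finite union of non-degenerate closed intervals.

\subsection{A multiplier}
We pass from the average of $g$ to a maximum by adding further zeros. The idea of finding a multiplier through an obstacle problem and an energy estimate comes from the theory of Beurling and Malliavin, as presented by Koosis \cite{K}.

\begin{lemma}\label{Lem_mult}
For each $b>0$ there is a probability measure $\kappa$ on $E$ such that
\[
g+b\,\big(L_\kappa-\log\capa(E)\big)\le\Big(1+\frac1{4b}\Big)h\qquad\text{on }E .
\]
\end{lemma}

\begin{proof}
The form $\langle\sigma,\sigma'\rangle=-\int L_\sigma\,\d\sigma'$ is an inner product on signed measures on $E$ with finite energy and total mass zero. Let $\|\cdot\|$ be its norm.

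Let $\widehat g$ solve the Dirichlet problem on the complement of $E$ in the Riemann sphere, with boundary values $g$. By the maximum principle, $\widehat g+L_\mu-\log\capa(E)$ majorizes the subharmonic function $g$, and the two agree on $E$. This majorant is thus continuous and subharmonic in $\C$, harmonic off $E$, and equal to $\log|z|+O(1)$ at infinity. So it equals $L_\varrho$ plus a constant, where $\varrho$ is a probability measure on $E$ of finite energy. On $E$, the function $L_{\varrho-\mu}-g$ is constant. Therefore
\[
\|\varrho-\mu\|^2=\int g\,\d(\mu-\varrho)\le h ,
\]
and every probability measure $\kappa$ on $E$ of finite energy satisfies
\begin{equation}\label{CS}
\int g\,\d(\kappa-\mu)=-\langle\varrho-\mu,\kappa-\mu\rangle\le\sqrt h\,\|\kappa-\mu\| .
\end{equation}

Now let $\kappa$ be the equilibrium measure of $E$ in the continuous external field $-g/b$. By \cite[Theorem I.1.3]{ST}, it has finite energy, and there is a constant $c$ such that $g+bL_{\kappa-\mu}\le c$ quasi-everywhere on $E$, with equality $\kappa$-a.e. The inequality holds on all of $E$, since $E$ is not thin at any of its points. We integrate against $\kappa$ and use $\int L_{\kappa-\mu}\,\d\mu=0$ and \eqref{CS}:
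\[
c=h+\int g\,\d(\kappa-\mu)-b\,\|\kappa-\mu\|^2\le h+\frac h{4b}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm4}}
Let $\kappa$ be given by Lemma \ref{Lem_mult}, and put $c=(1+\frac1{4b})h$ and $\nu'=(\nu+b\kappa)/(1+b)$. Then
\[
\eps_E(\nu')\le\frac c{1+b},\qquad\eps_E(\kappa)\le\frac cb,\qquad\nu-\mu=(1+b)(\nu'-\mu)-b(\kappa-\mu).
\]
Two applications of Theorem \ref{Thm5} give
\[
|\nu(B)-\mu(B)|\le\big(\sqrt{1+b}+\sqrt b\,\big)\sqrt{mc},
\]
and the choice $b=\frac14$ proves the first inequality. Applying \eqref{quadm} to $\nu'$ and to the atoms of $\nu$, we get
\[
\sum_x\nu(\{x\})^2\le2(1+b)^2\,\eps_E(\nu')\le2(1+b)\,c .
\]
The choice $b=\frac12$ proves the second. \qed

\section{Near-extremal polynomials}

It remains to prove Theorem \ref{Thm3}. We localize the near-extremal configuration of the circle \cite{AM,SW}, which is a zero of high multiplicity surrounded by a zero-free interval.

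\subsection{A local model}
For $t>0$, let $g_t$ be the Green function of $\C\setminus\{x\in\R:|x|\ge t\}$ with pole at $0$, extended by zero. The map $z\mapsto1/z$ shows that
\[
g_t(x)=\log\frac{t+\sqrt{t^2-x^2}}{|x|}\quad(|x|<t),\qquad
-\tfrac1{2\pi}\Delta g_t=\delta_0-\frac{t\,\mathbf 1_{\{|x|>t\}}}{\pi|x|\sqrt{x^2-t^2}}\,\d x ,
\]
where $\delta_0$ is the Dirac mass. On $\R$ this is a rescaling of the even magic function of \cite{AIM}, and $\int_\R g_t\,\d x=\pi t$. Given $\rho,d>0$, put $a=d/(\pi\rho)$ and $Y=\pi\rho\int_0^ag_t\,\d t$. Then $Y\ge0$, $Y$ vanishes on $\R\setminus[-a,a]$, and
\begin{equation}\label{model}
\int_\R Y\,\d x=\frac{d^2}{2\rho},\qquad-\tfrac1{2\pi}\Delta Y=d\,\delta_0-\sigma,\qquad
\frac{\d\sigma}{\d x}=\rho\Big(1-\sqrt{(1-a^2/x^2)_+}\Big)\le\rho\min\Big\{1,\frac{a^2}{x^2}\Big\}.
\end{equation}

\subsection{Proof of Theorem \ref{Thm3}}
Let $B=\{x_1,\dots,x_k\}$ and fix $\eta>0$. For each $j$, choose a M\"obius coordinate $x$ in which $\Gamma$ is real and $x_j$ is the origin. Near an interior point of $E$, the measure $\mu$ has a positive continuous density. Hence there are disjoint open intervals $J_j\subseteq E$ containing $x_j$, and numbers $\rho_j>0$, such that
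\[
(1+\eta)\rho_j\le\frac{\d\mu}{\d x}\le(1+2\eta)\rho_j\qquad\text{on }J_j .
\]
Construct the model in the $j$-th coordinate, with $\rho=\rho_j$ and a common small $d$. Let $Y$ and $\sigma$ now denote the sums of the $k$ resulting functions and measures. By \eqref{model},
\[
\int Y\,\d\mu\le(1+2\eta)\frac{kd^2}2\qquad\text{and}\qquad\sigma\le\frac{\mu}{1+\eta}+C_1d^2\,\omega .
\]
Here $C_1$ does not depend on $d$, and $\omega$ is the harmonic measure of $\Gamma$ seen from $z_0$, where $z_0=i$ if $\Gamma=\R$ and $z_0=\infty$ if $\Gamma=\T$.

The balayage of $\omega$ onto $E$ is the harmonic measure of $E$ seen from $z_0$. By Harnack's inequality it is at most a constant multiple of $\mu$. So, for small $d$, the balayage $\widehat\sigma$ of $\sigma$ onto $E$ satisfies $\widehat\sigma\le\mu$, and
\[
\nu=\mu-\widehat\sigma+d\sum_{j=1}^k\delta_{x_j}
\]
is a probability measure on $E$.

Let $U$ be the Green potential of $\sigma|_{\Gamma\setminus E}$ in the complement of $E$. It is at most a multiple of the Green function with pole at $z_0$, so it tends to $0$ at $E$ by regularity. The functions $Y+U$ and $L_\mu-L_\nu$ have the same Laplacian on the Riemann sphere, and hence differ by a constant. The potential $L_{\widehat\sigma}$ is continuous because $\widehat\sigma\le\mu$. We conclude that
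\[
L_\nu-\log\capa(E)=c-Y\qquad\text{on }E
\]
for some constant $c$. Integration against $\mu$ gives $c=\int Y\,\d\mu$. Therefore
\begin{equation}\label{sharp}
\nu(B)=kd\qquad\text{and}\qquad\eps_E(\nu)\le(1+2\eta)\frac{kd^2}2 .
\end{equation}
Choose monic polynomials $P_N$ of degree $N$ with zeros in $E$, whose normalized counting measures converge weakly to $\nu$, and which vanish to order at least $\lfloor dN\rfloor$ at each $x_j$. By \eqref{descent} and \eqref{sharp}, $P_N$ has the required property when $\eta$ is small and $N$ is large.

Finally, take $E=\T$ and $B=\{1\}$ in this construction. Let $\nu_*$ be the image of $\nu$ under $\zeta\mapsto\zeta+\zeta^{-1}$. For $\zeta\in\T$ we have $L_{\nu_*}(\zeta+\zeta^{-1})=L_\nu(\zeta)+L_\nu(\bar\zeta)$. Hence $\eps_{[-2,2]}(\nu_*)\le(1+2\eta)d^2$, while $\nu_*([2,\infty))=d$. The same approximation by polynomials shows that \eqref{union} is sharp for $m=1$. \qed

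\begin{thebibliography}{99}

\bibitem{AM} F. Amoroso and M. Mignotte, \emph{On the distribution of the roots of polynomials}, Ann. Inst. Fourier 46 (1996), 1275--1291.

\bibitem{AB} V. V. Andrievskii and H.-P. Blatt, \emph{Discrepancy of signed measures and polynomial approximation}, Springer, 2002.

\bibitem{BG} H.-P. Blatt and R. Grothmann, \emph{Erd\H{o}s--Tur\'an theorems on a system of Jordan curves and arcs}, Constr. Approx. 7 (1991), 19--47.

\bibitem{BSS} H.-P. Blatt, E. B. Saff and M. Simkani, \emph{Jentzsch--Szeg\H{o} type theorems for the zeros of best approximants}, J. London Math. Soc. 38 (1988), 307--316.

\bibitem{AIM} E. Carneiro, M. K. Das, A. Florea, A. V. Kumchev, A. Malik, M. B. Milinovich, C. Turnage-Butterbaugh and J. Wang, \emph{Hilbert transforms and the equidistribution of zeros of polynomials}, J. Funct. Anal. 281 (2021); arXiv:2104.00105.

\bibitem{CM} E. Carneiro and M. B. Milinovich, \emph{The sharper Erd\H{o}s--Tur\'an inequality}, arXiv:2612.39733.

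\bibitem{ET40} P. Erd\H{o}s and P. Tur\'an, \emph{On the uniformly-dense distribution of certain sequences of points}, Ann. of Math. 41 (1940), 162--173.

\bibitem{ET50} P. Erd\H{o}s and P. Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. 51 (1950), 105--119.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, Contemp. Math. 578 (2012), 99--118.

\bibitem{G} T. Ganelius, \emph{Sequences of analytic functions and their zeros}, Ark. Mat. 3 (1954), 1--50.

\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994), 1221--1245.

\bibitem{HK} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic functions, Vol.~I}, Academic Press, 1976.

\bibitem{K} P. Koosis, \emph{Le\c{c}ons sur le th\'eor\`eme de Beurling et Malliavin}, Publications CRM, Montr\'eal, 1996.

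\bibitem{M} M. Mignotte, \emph{Remarque sur une question relative \`a des fonctions conjugu\'ees}, C. R. Acad. Sci. Paris S\'er. I 315 (1992), 907--911.

\bibitem{P} I. E. Pritsker, \emph{Equidistribution of points via energy}, Ark. Mat. 49 (2011); arXiv:1307.6076.

\bibitem{R} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{Schur} I. Schur, \emph{Untersuchungen \"uber algebraische Gleichungen}, Sitzungsber. Preuss. Akad. Wiss. (1933), 403--428.

\bibitem{SW} R. Shu and J. Wang, \emph{The sharp Erd\H{o}s--Tur\'an inequality}, arXiv:2109.11006.

\bibitem{S} K. Soundararajan, \emph{Equidistribution of zeros of polynomials}, Amer. Math. Monthly 126 (2019), 226--236.

\bibitem{T1} V. Totik, \emph{Polynomials with zeros and small norm on curves}, Proc. Amer. Math. Soc. 140 (2012), 3531--3539.

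\bibitem{T2} V. Totik, \emph{Polynomials with zeros on systems of curves}, Acta Sci. Math. (Szeged) 81 (2015).

\bibitem{TV} V. Totik and P. P. Varj\'u, \emph{Polynomials with prescribed zeros and small norm}, Acta Sci. Math. (Szeged) 73 (2007).

\end{thebibliography}

\end{document}
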